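\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\IGW}{\mathsf{IGW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Direct Construction of the GW Gradient Flow of Relative Entropy]{A Direct Construction of the Gromov--Wasserstein Gradient Flow of Relative Entropy}
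\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karumanchi, Goldfeld, Kato, and Zhang constructed the gradient flow of the Gaussian relative entropy in the inner product Gromov--Wasserstein (IGW) geometry, represented it by a linear stochastic differential equation, and proved that it converges exponentially fast. Their construction combines the general theory of IGW gradient flows with a local convexity estimate along modified generalized geodesics. We give a short, self-contained proof of these results that uses neither. The optimality condition for one step of the minimizing movement scheme, tested against linear vector fields, determines the cross-moment matrix of the optimal coupling exactly. It follows that each step is an implicit Euler step for a Fokker--Planck equation, up to a summable error. The scheme can then be compared directly with the explicit solution, through its second moments and its characteristic function. We obtain uniform $2$-Wasserstein convergence on every bounded time interval, without passing to a subsequence.
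\end{abstract}

\maketitle

\section{Introduction}

Jordan, Kinderlehrer, and Otto \cite{JKO} showed that the Fokker--Planck equation (FPE) is the small-step limit of a proximal point method for relative entropy in the $2$-Wasserstein metric $\W_2$. This method, the JKO scheme, became the basis of a general theory of gradient flows of probability measures \cite{Otto,AGS}. Other metrics lead to other dynamics. Zhang, Goldfeld, Greenewald, Mroueh, and Sriperumbudur \cite{ZGGMS} developed the scheme for the inner product Gromov--Wasserstein (IGW) distance,
\begin{equation}\label{eq:IGW}
\IGW^2(\mu,\nu)\coloneqq\inf_{\pi\in\Pi(\mu,\nu)}\iint\big(\ip{x}{x'}-\ip{y}{y'}\big)^2\,d\pi(x,y)\,d\pi(x',y'),
\end{equation}
where $\mu,\nu$ are probability measures on $\R^d$ with finite second moments and $\Pi(\mu,\nu)$ is the set of their couplings. To identify the limit of the scheme as a gradient flow, they assume that the functional is $\lambda$-convex along certain generalized geodesics.

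Karumanchi, Goldfeld, Kato, and Zhang \cite{KGKZ} found that this assumption fails for the relative entropy $\sH(\cdot\|\gamma)$ with respect to the standard Gaussian $\gamma$, and they constructed the flow nonetheless \cite[Theorem 3.1]{KGKZ}. They prove a local convexity estimate, deduce a discrete variational inequality and a Cauchy estimate between different step sizes, and insert the latter into the compactness and subdifferential arguments of \cite{ZGGMS}. This gives a flow for a short time, which is extended by concatenation. They then show that the flow solves a linear FPE and is the law of a linear stochastic differential equation (SDE), and they prove exponential convergence to $\gamma$ \cite[Theorems 4.1--4.4]{KGKZ}.

\subsection{Contributions}
We prove all five of these theorems by working in the opposite order. We start from the law of the SDE and show directly that the scheme converges to it.

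The main observation concerns a single step of size $\tau$. Let $(X,Y)$ be the optimal coupling of two consecutive iterates. The scheme rotates $Y$ so that $C=\E[XY^\intercal]$ is symmetric positive semidefinite. With $S=\E[YY^\intercal]$, the optimality condition for linear perturbations of $Y$ reads
\begin{equation}\label{eq:key}
C^2=S^2+\frac{\tau}{2}(S-I).
\end{equation}
So $C$, which carries the nonlocal dependence on the coupling, is an explicit function of $S$. Substituting it back turns the optimality condition into a time discretization of an FPE. Quadratic test functions then give convergence of the second moment matrices, and plane waves give convergence of the laws.

Since the limit is a Gaussian convolution, its gradient flow structure can be checked by hand. The proof needs no geodesics, Gromov--Monge maps, Cauchy estimates, compactness theorem for curves, closure theorem for subdifferentials, or concatenation. It invokes no result of \cite{KGKZ} or \cite{ZGGMS}. The conclusion is also slightly stronger: the uniform $\W_2$-convergence holds on every bounded interval and needs no subsequence, and the differential inclusion holds at every positive time with the strong subdifferential.

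\subsection{Related literature}
Gromov--Wasserstein distances go back to M\'emoli \cite{Memoli}; see \cite{Vayer} for the inner product variant. The IGW--JKO scheme and the mobility operator are from \cite{ZGGMS}, as is the fact that $\IGW$ controls $\W_2$ after a rotation. The closest work is \cite{KGKZ}. The limiting matrix ODE, the velocity field, and the SDE were discovered there. We also take from it the ideas of bounding the spectrum of the second moment matrix by the entropy and of deriving the decay rate from the log-Sobolev inequality. What we add is the identity \eqref{eq:key} and the convergence proof built on it.

The other ingredients are standard. Perturbing a minimizer along a vector field and summing Taylor remainders is the original method of \cite{JKO}; see \cite{RW} for general transport costs. Dilations are a familiar way to track second moments along JKO schemes, as in \cite{MMS}. Testing a scheme against a solution of the backward Kolmogorov equation is the usual approach to weak errors \cite{TT}. Closed moment equations are used to solve covariance-dependent FPEs in \cite{GHLS,CV}, and a splitting into moments and shape appears in \cite{BEHMS}. The linear growth of the score of a Gaussian convolution is known \cite{PW}; we include a short proof.

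\subsection{Organization}
Section~\ref{sec:background} recalls the definitions. Section~\ref{sec:construction} states the construction theorem and the three lemmas behind it. Section~\ref{sec:main} states the Fokker--Planck and SDE descriptions of the flow and its rate of convergence. The proofs are in Sections~\ref{sec:pf-construction} and~\ref{sec:pf-main}, and Section~\ref{sec:discussion} discusses the scope of the method.

\section{Background and Preliminaries}\label{sec:background}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, $\preceq$ for the positive semidefinite (PSD) order, and $\mathbb S^d_{++}$ for the symmetric positive definite matrices. Let $\cP_2(\R^d)$ be the set of probability measures with finite second moment. For $\mu\in\cP_2(\R^d)$, put $\Sigma_\mu=\int xx^\intercal d\mu$ and $\hat\mu(\xi)=\int e^{i\ip{\xi}{x}}d\mu$. The centered Gaussian with covariance $Q$ is $\gamma_Q$, and $\gamma=\gamma_I$. Absolutely continuous measures are identified with their densities. The relative entropy is $\sH(\mu\|\nu)=\int\log\frac{d\mu}{d\nu}\,d\mu\ge0$ if $\mu\ll\nu$, and $+\infty$ otherwise.

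For a $C^1$ vector field $g$, let $\|g\|_*=\|g(0)\|+\sup_x\|\nabla g(x)\|$. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on the initial measure $\rho_0$ (including $d$) and on any parameters shown as subscripts.

Besides It\^o's formula and L\'evy's continuity theorem, we use three classical facts.
\begin{itemize}
\item The functional $\sH(\cdot\|\gamma)$ is weakly lower semicontinuous \cite[Section 9.4]{AGS}.
\item Convergence in $\W_2$ is equivalent to weak convergence together with convergence of $\int\|x\|^2d\mu$ \cite[Theorem 6.9]{Villani}.
\item If $\mu\in\cP_2(\R^d)$ has a smooth positive density, then the Gaussian log-Sobolev inequality \cite{Gross} gives
\begin{equation}\label{eq:LSI}
2\sH(\mu\|\gamma)\le\int\Big\|\nabla\log\frac{d\mu}{d\gamma}\Big\|^2d\mu .
\end{equation}
\end{itemize}

\subsection{Subdifferential calculus}
Let $\mu\in\cP_2(\R^d)$ have finite relative entropy. A field $w\in L^2(\mu;\R^d)$ belongs to the \emph{strong (Fr\'echet) subdifferential} $\partial\sH(\mu\|\gamma)$ if, for $T\in L^2(\mu;\R^d)$,
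\[
\sH(T_\#\mu\|\gamma)-\sH(\mu\|\gamma)\ge\int\ip{w}{T-\id}\,d\mu+o\big(\|T-\id\|_{L^2(\mu)}\big).
\]
The \emph{limiting subdifferential} $\partial_\ell\sH(\mu\|\gamma)$ consists of the weak limits of fields $w_n\in\partial\sH(\mu_n\|\gamma)$, where $\mu_n\to\mu$ weakly and the entropies, second moments, and norms $\|w_n\|_{L^2(\mu_n)}$ are bounded. We only need the inclusion $\partial\sH\subset\partial_\ell\sH$, which follows by taking constant sequences.

\subsection{Inner product Gromov--Wasserstein distance}
The infimum in \eqref{eq:IGW} is attained, since $\Pi(\mu,\nu)$ is weakly compact and the integrand is continuous and nonnegative. Its value is unchanged by an orthogonal transformation of either measure. If $(X,Y)\sim\pi$, expanding the square shows that the double integral in \eqref{eq:IGW} equals
\begin{equation}\label{eq:distortion}
\|\E XX^\intercal\|^2+\|\E YY^\intercal\|^2-2\|\E XY^\intercal\|^2 .
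\end{equation}

\subsection{IGW gradient flows}
Throughout, $\rho_0\in\cP_2(\R^d)$ satisfies $H_0\coloneqq\sH(\rho_0\|\gamma)<\infty$. In particular $\rho_0$ has a density, so $\Sigma_{\rho_0}$ is nonsingular. The \emph{IGW--JKO scheme} with step $\tau>0$ starts from $\rho_0^\tau=\rho_0$. At step $k\ge1$, one chooses
\begin{equation}\label{eq:scheme}
\tilde\rho_k^\tau\in\argmin_{\mu\in\cP_2(\R^d)}\Big\{\sH(\mu\|\gamma)+\frac1{2\tau}\IGW^2(\rho_{k-1}^\tau,\mu)\Big\},
\end{equation}
an optimal IGW coupling $(X,\tilde Y)$ of $(\rho^\tau_{k-1},\tilde\rho^\tau_k)$, and a singular value decomposition $\E X\tilde Y^\intercal=U\Delta V^\intercal$. The next iterate $\rho_k^\tau$ is the law of $Y=UV^\intercal\tilde Y$.

By orthogonal invariance, $\rho_k^\tau$ is again a minimizer in \eqref{eq:scheme}, and $(X,Y)$ is an optimal coupling of $(\rho_{k-1}^\tau,\rho_k^\tau)$. Moreover,
\[
C\coloneqq\E XY^\intercal=U\Delta U^\intercal\quad\text{is symmetric and PSD}.
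\]
We suppress the dependence of $X,Y,C$ on $k$ and $\tau$, and write
\[
\Sigma_k=\Sigma_{\rho_k^\tau},\qquad e_k=\E\|Y-X\|^2,\qquad v_k^\tau(y)=\tau^{-1}\E[Y-X\mid Y=y].
\]
Thus $v_k^\tau$ is the discrete velocity; it equals $(\id-T)/\tau$ when $X=T(Y)$. The piecewise constant interpolants are $\bar\rho^\tau_t=\rho^\tau_{\lceil t/\tau\rceil}$ and $\bar v^\tau_t=v^\tau_{\lceil t/\tau\rceil}$.

The \emph{mobility operator} on $L^2(\mu;\R^d)$ is
\[
\cL_\mu[v](x)=2\Sigma_\mu v(x)+2\Big(\int y\,v(y)^\intercal d\mu(y)\Big)x .
\]
Let $\cI_\mu$ be the subspace of fields $v$ for which $\int yv^\intercal d\mu$ is symmetric. On this subspace, $\int\ip{v}{\cL_\mu[v]}d\mu=2\int\ip{v}{\Sigma_\mu v}d\mu+2\|\int yv^\intercal d\mu\|^2$, so $\cL_\mu|_{\cI_\mu}$ is injective when $\Sigma_\mu$ is nonsingular. The gradient flow equation of \cite{ZGGMS,KGKZ} is
\begin{equation}\label{eq:PIDE}
\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0,\qquad v_t\in-(\cL_{\rho_t}|_{\cI_{\rho_t}})^{-1}\big[\partial_\ell\sH(\rho_t\|\gamma)\big].
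\end{equation}
The inclusion means that $v_t\in\cI_{\rho_t}$ and $-\cL_{\rho_t}[v_t]\in\partial_\ell\sH(\rho_t\|\gamma)$.

\section{IGW Gradient Flow for Relative Entropy}\label{sec:construction}

We begin by writing down the limit. For $S\in\mathbb S^d_{++}$, set
\[
F(S)=\tfrac12(S^{-1}-I),\qquad B(S)=\tfrac14(S^{-1}+S^{-2}),
\]
and note that
\begin{equation}\label{eq:FB}
S^{-1}-2B(S)S=F(S).
\end{equation}
For a vector field $g$ and a function $\varphi$, define
\[
\cD_Sg(x)=\tfrac12\tr\big(S^{-1}\nabla g(x)\big)-\ip{B(S)x}{g(x)},\qquad \cG_S\varphi=\cD_S\nabla\varphi .
\]

Consider the matrix ODE
\begin{equation}\label{eq:ODE}
\dot A_t=F(A_t),\qquad A_0=\Sigma_{\rho_0}.
\end{equation}
It has at most one solution in $\mathbb S^d_{++}$, since $F$ is locally Lipschitz. In an orthonormal eigenbasis of $A_0$, it is solved by the scalar equations $\dot a=\frac12(a^{-1}-1)$, whose positive solutions move monotonically toward $1$. Hence $A$ is smooth and global, the matrices $A_t$ commute, and each eigenvalue stays between its initial value and $1$.

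Define the commuting symmetric matrices
\[
\Phi_t=\exp\Big(-\int_0^tB(A_s)\,ds\Big),\qquad\Gamma_t=\int_0^t\Phi_s^{-2}A_s^{-1}ds,\qquad Q_t=\Phi_t^2\Gamma_t .
\]
Let $Z_0\sim\rho_0$ be independent of a standard Brownian motion $W$. By variation of constants, the linear SDE
\begin{equation}\label{eq:SDE}
dZ_t=-B(A_t)Z_t\,dt+A_t^{-1/2}dW_t,
\end{equation}
whose generator is $\cG_{A_t}$, has the unique solution $Z_t=\Phi_t\big(Z_0+\int_0^t\Phi_s^{-1}A_s^{-1/2}dW_s\big)$. We \emph{define}
\begin{equation}\label{eq:rho}
\rho_t\coloneqq\mathrm{Law}(Z_t)=(\Phi_t)_\#(\rho_0*\gamma_{\Gamma_t})=\big((\Phi_t)_\#\rho_0\big)*\gamma_{Q_t},
\end{equation}
and, for $t>0$,
\begin{equation}\label{eq:v}
v_t(x)\coloneqq-\tfrac12A_t^{-1}\nabla\log\rho_t(x)-B(A_t)x .
\end{equation}

\begin{theorem}[IGW gradient flow for relative entropy]\label{thm:main}
Let $\rho_0\in\cP_2(\R^d)$ satisfy $\sH(\rho_0\|\gamma)<\infty$. The IGW--JKO scheme is well defined for every $\tau>0$, and the following hold for any choices made in it.
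\begin{enumerate}
\item[(i)] The curve $(\rho_t)_{t\ge0}$ is $\W_2$-continuous, $\sH(\rho_t\|\gamma)\le\sH(\rho_0\|\gamma)$ for all $t$, and
\[
\lim_{\tau\to0}\ \sup_{0\le t\le T}\W_2(\bar\rho^\tau_t,\rho_t)=0\qquad\text{for every }T<\infty .
\]
Moreover, $\bar v^\tau_t\bar\rho^\tau_t\to v_t\rho_t$ in the sense of distributions on $(0,\infty)\times\R^d$.
\item[(ii)] The pair $(\rho,v)$ solves \eqref{eq:PIDE} on $(0,\infty)\times\R^d$. The continuity equation holds classically, and the inclusion holds for every $t>0$, even with $\partial$ in place of $\partial_\ell$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with {\cite[Theorem 3.1]{KGKZ}}]\label{rem:compare}
That theorem follows by taking $T=\delta$ and $\tau=\delta/n$; no smallness of $\delta$ is needed. The extension to $[0,\infty)$ in \cite{KGKZ} is obtained by repeatedly restarting the scheme, and it coincides with \eqref{eq:rho}. Indeed, \eqref{eq:ODE} is autonomous, $\Sigma_{\rho_s}=A_s$ by Lemma~\ref{lem:curve} below, and $Z$ is Markov. Hence the curve associated with the initial measure $\rho_s$ is $(\rho_{s+t})_{t\ge0}$.
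\end{remark}

The proof uses three lemmas. Set $\kappa=e^{-2H_0-1}$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
The minimum in \eqref{eq:scheme} is attained at each step. For all $k\ge0$,
\[
\sH(\rho_k^\tau\|\gamma)\le H_0,\qquad\kappa I\preceq\Sigma_k\preceq\kappa^{-1}I,\qquad\sum_{j\ge1}e_j\le\frac{2H_0}{\kappa}\,\tau .
\]
\end{lemma}

In particular, $\kappa I\preceq A_t\preceq\kappa^{-1}I$ for all $t$. The next lemma is the core of the argument.

\begin{lemma}[One step of the scheme]\label{lem:step}
Let $\tau\le\kappa^3$ and $k\ge1$. For every $C^1$ vector field $g$ with bounded derivative and every $C^2$ function $\varphi$ with bounded Hessian,
\begin{align}
\Big|\int\ip{g}{v_k^\tau}\,d\rho_k^\tau-\int\cD_{\Sigma_k}g\,d\rho_k^\tau\Big|&\lesssim\tau\|g\|_*,\label{eq:flux}\\
\Big|\int\varphi\,d(\rho_k^\tau-\rho_{k-1}^\tau)-\tau\int\cG_{\Sigma_k}\varphi\,d\rho_k^\tau\Big|&\lesssim(\tau^2+e_k)\|\nabla\varphi\|_* .\label{eq:step}
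\end{align}
\end{lemma}

The last lemma collects elementary properties of \eqref{eq:rho} and does not involve the scheme.

\begin{lemma}[The limiting curve]\label{lem:curve}
\leavevmode
\begin{enumerate}
\item[(i)] The curve $\rho$ is $\W_2$-continuous, and $\Sigma_{\rho_t}=A_t$.
\item[(ii)] For each $\xi\in\R^d$, the function
\begin{equation}\label{eq:u}
u_t(x)=\exp\big(i\ip{\xi}{\Phi_t^{-1}x}+\tfrac12\ip{\xi}{\Gamma_t\xi}\big)
\end{equation}
satisfies $\partial_tu_t+\cG_{A_t}u_t=0$ and $\int u_t\,d\rho_t=\hat\rho_0(\xi)$.
\item[(iii)] The density $\rho_t(x)$ is positive and smooth on $(0,\infty)\times\R^d$, and $\partial_t\rho_t+\nabla\cdot(\rho_tv_t)=0$. With $f_t=\log\frac{d\rho_t}{d\gamma}$, the function $f_t(x)+\frac12\ip{x}{Q_t^{-1}x}$ is convex, and
\begin{equation}\label{eq:growth}
|f_t(x)|\le K_t(1+\|x\|^2),\qquad\|\nabla f_t(x)\|+\|v_t(x)\|\le K_t(1+\|x\|),
\end{equation}
where $t\mapsto K_t$ is locally bounded on $(0,\infty)$.
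\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

By Theorem~\ref{thm:main} and Remark~\ref{rem:compare}, the IGW gradient flow is the curve \eqref{eq:rho}. We now recover its description in \cite[Section 4]{KGKZ}.

\subsection{Fokker--Planck equations}
Consider the linear equation
\begin{equation}\label{eq:FPE}
\partial_t\mu_t=\nabla\cdot\Big(\tfrac12A_t^{-1}\nabla\mu_t+\tfrac14(A_t^{-1}+A_t^{-2})x\,\mu_t\Big),\qquad\mu_0=\rho_0 .
\end{equation}
A \emph{subprobability solution} is a Borel family of nonnegative measures $\mu_t$ of mass at most $1$ such that
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int(\partial_t\varphi_t+\cG_{A_t}\varphi_t)\,d\mu_t\,dt=-\int\varphi_0\,d\rho_0\qquad\text{for all }\varphi\in C_c^\infty([0,\infty)\times\R^d).
\end{equation}
As usual, families that agree for almost every $t$ are identified.

\begin{theorem}[Linear and nonlinear FPEs]\label{thm:FPE}
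The second moment matrix $\Sigma_{\rho_t}$ of the flow is the unique solution of \eqref{eq:ODE}, and the flow is the unique subprobability solution of \eqref{eq:FPE}. In particular, it solves the nonlinear FPE
\[
\partial_t\rho_t=\nabla\cdot\Big(\tfrac12\Sigma_{\rho_t}^{-1}\nabla\rho_t+\tfrac14(\Sigma_{\rho_t}^{-1}+\Sigma_{\rho_t}^{-2})x\,\rho_t\Big).
\]
\end{theorem}

\subsection{SDE representation}
The following is immediate from Theorem~\ref{thm:main}, formula \eqref{eq:rho}, and Lemma~\ref{lem:curve}.

\begin{corollary}[Linear SDE representation]
The flow is the family of time marginals of the unique solution of \eqref{eq:SDE}, and its density is smooth on $(0,\infty)\times\R^d$. If $\rho_0$ is Gaussian with mean $m_0$, then $\rho_t$ is Gaussian with mean $\Phi_tm_0$ and second moment matrix $A_t$.
\end{corollary}

\subsection{Exponential convergence}

\begin{theorem}[Exponential convergence in relative entropy]\label{thm:decay}
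Let $\Lambda=\max\{\lambda_{\max}(\Sigma_{\rho_0}),1\}$. Then, for all $t\ge0$,
\[
\sH(\rho_t\|\gamma)\le e^{-t/(2\Lambda)}\,\sH(\rho_0\|\gamma).
\]
\end{theorem}

\section{Proofs for Section~\ref{sec:construction}}\label{sec:pf-construction}

\subsection{Proof of Lemma~\ref{lem:apriori}}
Suppose $\mu\in\cP_2(\R^d)$ satisfies $\sH(\mu\|\gamma)\le c$, and let $\lambda_1,\dots,\lambda_d>0$ be the eigenvalues of $\Sigma_\mu$. Integrating $\log(d\gamma_{\Sigma_\mu}/d\gamma)$ against $\mu$ gives
\[
\sH(\mu\|\gamma)=\sH(\mu\|\gamma_{\Sigma_\mu})+\frac12\sum_{j=1}^d(\lambda_j-1-\log\lambda_j).
\]
Every term is nonnegative, so $\lambda_j-\log\lambda_j\le2c+1$. Since $\lambda-\log\lambda\ge|\log\lambda|$ for $\lambda>0$, we get
\begin{equation}\label{eq:spectral}
e^{-2c-1}I\preceq\Sigma_\mu\preceq e^{2c+1}I .
\end{equation}

View \eqref{eq:scheme} as a minimization over couplings with first marginal $\rho_{k-1}^\tau$. Along a minimizing sequence, the second marginals have bounded entropy, hence bounded second moments by \eqref{eq:spectral}. The sequence is therefore tight. Both terms of the objective are weakly lower semicontinuous, so any limit point is a minimizer. Comparing with $\mu=\rho_{k-1}^\tau$ yields
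\begin{equation}\label{eq:energy}
\IGW^2(\rho_{k-1}^\tau,\rho_k^\tau)\le2\tau\big(\sH(\rho_{k-1}^\tau\|\gamma)-\sH(\rho_k^\tau\|\gamma)\big).
\end{equation}
Thus the entropy decreases, and \eqref{eq:spectral} gives the bounds on $\Sigma_k$.

Finally, let $P=\Sigma_{k-1}+\Sigma_k$. Since $C$ is symmetric and PSD, we have $P-2C=\E(Y-X)(Y-X)^\intercal\succeq0$ and $P+2C\succeq2\kappa I$. By \eqref{eq:distortion},
\[
\IGW^2(\rho_{k-1}^\tau,\rho_k^\tau)\ge\tfrac12\|P\|^2-2\|C\|^2=\tfrac12\tr\big((P+2C)(P-2C)\big)\ge\kappa e_k .
\]
Summing over $k$ and using \eqref{eq:energy} completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:step}}
Write $S=\Sigma_k$. Let $\zeta$ be a $C^1$ vector field with bounded derivative, and put $Y_\varepsilon=Y+\varepsilon\zeta(Y)$. For small $|\varepsilon|$, the map $\id+\varepsilon\zeta$ is a diffeomorphism of $\R^d$, so a change of variables gives
\[
\sH(\mathrm{Law}(Y_\varepsilon)\|\gamma)=\sH(\rho_k^\tau\|\gamma)+\tfrac12\E\big[\|Y_\varepsilon\|^2-\|Y\|^2\big]-\E\log\det\big(I+\varepsilon\nabla\zeta(Y)\big).
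\]
By \eqref{eq:distortion},
\[
\IGW^2(\rho_{k-1}^\tau,\mathrm{Law}(Y_\varepsilon))\le\|\Sigma_{k-1}\|^2+\|\E Y_\varepsilon Y_\varepsilon^\intercal\|^2-2\|\E XY_\varepsilon^\intercal\|^2,
\]
with equality at $\varepsilon=0$. The right-hand side has derivative $4\E\ip{\zeta(Y)}{SY-CX}$ at $\varepsilon=0$. Since $\rho_k^\tau$ is a minimizer, the resulting differentiable upper bound for the objective is minimal at $\varepsilon=0$. Hence
\begin{equation}\label{eq:EL}
2\E\ip{\zeta(Y)}{CX-SY}=\tau\E\big[\ip{\zeta(Y)}{Y}-\nabla\cdot\zeta(Y)\big].
\end{equation}
We apply this identity twice.

First take $\zeta(y)=My$, where $M$ is an arbitrary matrix. As $\E(CX-SY)Y^\intercal=C^2-S^2$, we obtain $2(C^2-S^2)=\tau(S-I)$, which is \eqref{eq:key}. So $C$ is the PSD square root of a polynomial in $S$. It therefore commutes with $S$, and
\begin{equation}\label{eq:C-S}
C-S=\frac\tau2(C+S)^{-1}(S-I).
\end{equation}
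By Lemma~\ref{lem:apriori}, this matrix has operator norm at most $\tau/(2\kappa^2)\le\kappa/2$. In particular, $C\succeq\frac\kappa2I$.

Next take $\zeta=\frac12C^{-1}g$. Then \eqref{eq:EL} becomes
\[
\E\ip{g(Y)}{Y-X}=\E\ip{g(Y)}{C^{-1}(C-S)Y}+\frac\tau2\E\big[\tr(C^{-1}\nabla g(Y))-\ip{g(Y)}{C^{-1}Y}\big].
\]
Substituting \eqref{eq:C-S} and dividing by $\tau$ gives the exact formula
\[
\int\ip{g}{v_k^\tau}\,d\rho_k^\tau=\frac12\E\big[\tr(C^{-1}\nabla g(Y))-\ip{g(Y)}{(C+S)^{-1}(I+C^{-1})Y}\big].
\]
If $C$ is replaced by $S$, the right-hand side becomes $\E\cD_Sg(Y)$. The replacement costs $O(\tau\|g\|_*)$, because $\|C-S\|\lesssim\tau$, both matrices are uniformly positive definite, $\|g(y)\|\le\|g\|_*(1+\|y\|)$, and $\E\|Y\|^2\lesssim1$. This proves \eqref{eq:flux}.

Taylor's formula at $Y$ gives
\[
\E[\varphi(Y)-\varphi(X)]=\E\ip{\nabla\varphi(Y)}{Y-X}+O(e_k\|\nabla\varphi\|_*),
\]
so \eqref{eq:step} follows from \eqref{eq:flux} with $g=\nabla\varphi$.\qed

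\subsection{Proof of Lemma~\ref{lem:curve}}
(i) The process $Z$ is continuous in $L^2$, so $\rho$ is $\W_2$-continuous. By \eqref{eq:FB},
\[
\frac{d}{dt}(\Phi_t^{-2}A_t)=\Phi_t^{-2}\big(2B(A_t)A_t+F(A_t)\big)=\Phi_t^{-2}A_t^{-1}=\dot\Gamma_t .
\]
Hence $A_t=\Phi_t(A_0+\Gamma_t)\Phi_t$, which equals $\Sigma_{\rho_t}$ by \eqref{eq:rho}.

(ii) With $\eta=\Phi_t^{-1}\xi$, differentiation gives
\[
\partial_tu_t=\big(i\ip{\eta}{B(A_t)x}+\tfrac12\ip{\eta}{A_t^{-1}\eta}\big)u_t=-\cG_{A_t}u_t .
\]
The value of $\int u_t\,d\rho_t$ follows from $(\Phi_t^{-1})_\#\rho_t=\rho_0*\gamma_{\Gamma_t}$.

(iii) For $t>0$, the matrix $Q_t$ is positive definite and $\rho_t(x)=\E\gamma_{Q_t}(x-\Phi_tZ_0)>0$. Since $\Phi_t$ is invertible, each $(t,x)$-derivative of $\gamma_{Q_t}(x-\Phi_tz)$ is bounded in $z$, locally uniformly in $(t,x)$. Thus $\rho$ is smooth. By It\^o's formula it satisfies \eqref{eq:weak}, so it solves \eqref{eq:FPE} classically for $t>0$. In view of \eqref{eq:v}, this is the continuity equation.

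Up to an additive constant, the function $\psi(x)=f_t(x)+\frac12\ip{x}{Q_t^{-1}x}$ equals
\[
\tfrac12\|x\|^2+\log\E\exp\Big(\ip{x}{Q_t^{-1}\Phi_tZ_0}-\tfrac12\ip{\Phi_tZ_0}{Q_t^{-1}\Phi_tZ_0}\Big),
\]
which is convex by H\"older's inequality. Jensen's inequality gives
\[
\E\log\gamma_{Q_t}(x-\Phi_tZ_0)\le\log\rho_t(x)\le\log\gamma_{Q_t}(0),
\]
so $f_t$ and $\psi$ grow at most quadratically. By convexity, $\|\nabla\psi(x)\|\le r^{-1}\sup_{\|h\|=r}(\psi(x+h)-\psi(x))$ for every $r>0$. Taking $r=1+\|x\|$ shows that $\nabla\psi$ grows at most linearly, and hence so do $\nabla f_t$ and $v_t$. All constants are locally bounded in $t>0$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Proof of Theorem~\ref{thm:main}(i)}
Fix $T$, let $\tau\le\kappa^3$, and put $t_k=k\tau$. We consider only indices with $t_k\le T+1$. By Lemma~\ref{lem:apriori}, the errors $\varepsilon_k=\tau^2+e_k$ satisfy
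\begin{equation}\label{eq:sum}
\sum_k\varepsilon_k\lesssim_T\tau .
\end{equation}

\smallskip\noindent\underline{Step 1: second moments.}
Take $\varphi(x)=\ip{x}{Mx}$ with $M$ symmetric. By \eqref{eq:FB}, $\int\cG_{\Sigma_k}\varphi\,d\rho_k^\tau=\tr(MF(\Sigma_k))$. Hence \eqref{eq:step} gives
\[
\Sigma_k-\Sigma_{k-1}=\tau F(\Sigma_k)+O(\varepsilon_k).
\]
Also $A_{t_k}-A_{t_{k-1}}=\tau F(A_{t_k})+O(\tau^2)$. The difference $E_k=\Sigma_k-A_{t_k}$ thus satisfies $E_0=0$ and
\[
E_k=E_{k-1}+\tau\big(F(\Sigma_k)-F(A_{t_k})\big)+O(\varepsilon_k).
\]
Take the Frobenius inner product with $E_k$. The middle term contributes $-\frac\tau2\|\Sigma_k^{-1/2}E_kA_{t_k}^{-1/2}\|^2\le0$, so $\|E_k\|\le\|E_{k-1}\|+O(\varepsilon_k)$. By \eqref{eq:sum},
\begin{equation}\label{eq:moments}
\|\Sigma_k-A_{t_k}\|\lesssim_T\tau .
\end{equation}

\smallskip\noindent\underline{Step 2: characteristic functions.}
Fix $\xi\in\R^d$ and let $u$ be as in \eqref{eq:u}. For $t\le T+1$, the derivatives $\nabla u_t$ and $\nabla^2u_t$ are uniformly bounded, and $|\partial_t^2u_t(x)|\lesssim_{T,\xi}1+\|x\|^2$. Write $s=t_{k-1}$. Using Taylor's formula in time, then \eqref{eq:step} for the real and imaginary parts of $u_s$, and then Lemma~\ref{lem:curve}(ii), we get
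\begin{align*}
\int u_{t_k}d\rho_k^\tau-\int u_s\,d\rho_{k-1}^\tau
&=\int(u_{t_k}-u_s)\,d\rho_k^\tau+\int u_s\,d(\rho_k^\tau-\rho_{k-1}^\tau)\\
&=\tau\int(\partial_su_s+\cG_{\Sigma_k}u_s)\,d\rho_k^\tau+O_{T,\xi}(\varepsilon_k)\\
&=\tau\int(\cG_{\Sigma_k}-\cG_{A_s})u_s\,d\rho_k^\tau+O_{T,\xi}(\varepsilon_k).
\end{align*}
By \eqref{eq:moments}, $\|\Sigma_k-A_s\|\lesssim_T\tau$, so the last line is $O_{T,\xi}(\varepsilon_k)$. Summing and using \eqref{eq:sum} yields
\begin{equation}\label{eq:fourier}
\Big|\int u_{t_k}d\rho_k^\tau-\hat\rho_0(\xi)\Big|\lesssim_{T,\xi}\tau .
\end{equation}

\smallskip\noindent\underline{Step 3: conclusion.}
Consider any sequence of pairs $(\tau,k)$ with $\tau\to0$ and $t_k\to t\in[0,T]$. By \eqref{eq:fourier}, the characteristic function of $(\Phi_{t_k}^{-1})_\#\rho_k^\tau$ converges pointwise to $\hat\rho_0(\xi)e^{-\ip{\xi}{\Gamma_t\xi}/2}$, which is that of $\rho_0*\gamma_{\Gamma_t}$. Since $\Phi_{t_k}\to\Phi_t$, L\'evy's theorem gives $\rho_k^\tau\to\rho_t$ weakly. The second moments converge by \eqref{eq:moments} and Lemma~\ref{lem:curve}(i), so $\W_2(\rho_k^\tau,\rho_t)\to0$. As $\rho$ is $\W_2$-continuous and $[0,T]$ is compact, this is the asserted uniform convergence. Lower semicontinuity and Lemma~\ref{lem:apriori} give $\sH(\rho_t\|\gamma)\le H_0$.

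Finally, let $g\in C_c^\infty((0,\infty)\times\R^d;\R^d)$. For each $t>0$, \eqref{eq:flux} and the convergence just proved show that
\[
\int\ip{g_t}{\bar v_t^\tau}\,d\bar\rho_t^\tau\longrightarrow\int\cD_{A_t}g_t\,d\rho_t=\int\ip{g_t}{v_t}\,d\rho_t,
\]
where the equality is an integration by parts. By \eqref{eq:flux}, the left-hand side is bounded uniformly in $t$ and $\tau$, so we may integrate in time.\qed

\subsubsection{Proof of Theorem~\ref{thm:main}(ii)}
The continuity equation is part of Lemma~\ref{lem:curve}(iii). Fix $t>0$ and set $w_t=\nabla f_t$. By \eqref{eq:growth}, $v_t$ and $w_t$ belong to $L^2(\rho_t;\R^d)$, and $f_t$ is integrable against every measure in $\cP_2(\R^d)$. For $T\in L^2(\rho_t;\R^d)$, the convexity in Lemma~\ref{lem:curve}(iii) gives
\begin{align*}
\sH(T_\#\rho_t\|\gamma)-\sH(\rho_t\|\gamma)
&=\sH(T_\#\rho_t\|\rho_t)+\int(f_t\circ T-f_t)\,d\rho_t\\
&\ge\int\ip{w_t}{T-\id}\,d\rho_t-\tfrac12\|Q_t^{-1}\|\,\|T-\id\|_{L^2(\rho_t)}^2 .
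\end{align*}
Hence $w_t\in\partial\sH(\rho_t\|\gamma)$.

It remains to show that $v_t\in\cI_{\rho_t}$ and $\cL_{\rho_t}[v_t]=-w_t$. Put
\[
p_t(x)=\nabla\log\rho_t(x)+A_t^{-1}x,\qquad q_t(x)=(I-A_t^{-1})x,
\]
so that
\begin{equation}\label{eq:split}
w_t=p_t+q_t,\qquad v_t=-\tfrac12A_t^{-1}p_t-\tfrac14A_t^{-1}q_t .
\end{equation}
By \eqref{eq:growth}, each function $x_j\rho_t$ is integrable together with its gradient, so the gradient has integral zero. This says that $\int x(\nabla\log\rho_t)^\intercal d\rho_t=-I$. Since $\Sigma_{\rho_t}=A_t$, we obtain
\begin{equation}\label{eq:orth}
\int x\,p_t^\intercal\,d\rho_t=0 .
\end{equation}
Consequently $\int x\,v_t^\intercal d\rho_t=-\frac14(I-A_t^{-1})$, which is symmetric, and
\[
\cL_{\rho_t}[v_t]=2A_tv_t-\tfrac12q_t=-p_t-q_t=-w_t .
\]
This completes the proof.\qed

\section{Proofs for Section~\ref{sec:main}}\label{sec:pf-main}

Fix $\chi\in C_c^\infty(\R^d)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and let $\chi_R=\chi(\cdot/R)$. The function $(1+\|x\|)\|\nabla\chi_R(x)\|+\|\nabla^2\chi_R(x)\|$ is bounded uniformly in $R\ge1$ and vanishes for $\|x\|<R$.

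\subsection{Proof of Theorem~\ref{thm:FPE}}
We have already shown that \eqref{eq:ODE} has a unique solution, that it equals $\Sigma_{\rho_t}$, and that $\rho$ satisfies \eqref{eq:weak}. Only uniqueness for \eqref{eq:FPE} remains.

Let $\mu$ be a subprobability solution. Take $u$ as in \eqref{eq:u} and $\theta\in C_c^\infty([0,\infty))$. By Lemma~\ref{lem:curve}(ii),
\[
(\partial_t+\cG_{A_t})(\theta\chi_Ru_t)=\theta'\chi_Ru_t+\theta\big(u_t\,\cG_{A_t}\chi_R+(\nabla\chi_R)^\intercal A_t^{-1}\nabla u_t\big).
\]
The last term is uniformly bounded and tends to zero pointwise as $R\to\infty$. Using $\varphi=\theta\chi_Ru$ in \eqref{eq:weak} and applying dominated convergence gives
\[
\int_0^\infty\theta'(t)\int u_t\,d\mu_t\,dt=-\theta(0)\hat\rho_0(\xi).
\]
Hence $\int u_t\,d\mu_t=\hat\rho_0(\xi)=\int u_t\,d\rho_t$ for almost every $t$, simultaneously for all $\xi\in\mathbb Q^d$. For such $t$, the Fourier transforms of $\mu_t$ and $\rho_t$ agree on the dense set $\Phi_t^{-1}\mathbb Q^d$, so $\mu_t=\rho_t$.\qed

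\subsection{Proof of Theorem~\ref{thm:decay}}
Let $h(t)=\sH(\rho_t\|\gamma)=\int f_t\,d\rho_t$. For $t>0$ we have $\partial_t(f_t\rho_t)=-(f_t+1)\nabla\cdot(\rho_tv_t)$, and so
\[
\frac{d}{dt}\int\chi_Rf_t\,d\rho_t=\int\big(\chi_R\ip{w_t}{v_t}+(f_t+1)\ip{\nabla\chi_R}{v_t}\big)\,d\rho_t .
\]
By \eqref{eq:growth}, the integrands on both sides are bounded by a multiple of $1+\|x\|^2$, uniformly in $R\ge1$ and locally uniformly in $t>0$. Integrate in time and let $R\to\infty$. This shows that $h$ is locally Lipschitz on $(0,\infty)$, with $h'(t)=\int\ip{w_t}{v_t}\,d\rho_t$ almost everywhere.

By \eqref{eq:orth}, $p_t$ is orthogonal in $L^2(\rho_t;\R^d)$ to all linear fields, in particular to $q_t$ and $A_t^{-1}q_t$. Using \eqref{eq:split}, the bound $A_t\preceq\Lambda I$, and \eqref{eq:LSI}, we find
\[
-h'(t)=\int\Big(\tfrac12\ip{p_t}{A_t^{-1}p_t}+\tfrac14\ip{q_t}{A_t^{-1}q_t}\Big)d\rho_t\ge\frac1{4\Lambda}\int\|w_t\|^2d\rho_t\ge\frac{h(t)}{2\Lambda}.
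\]
Thus $h(t)\le e^{-(t-s)/(2\Lambda)}h(s)$ for $0<s<t$. Since $h(s)\le H_0$ by Theorem~\ref{thm:main}(i), letting $s\to0$ finishes the proof.\qed

\section{Discussion and Concluding Remarks}\label{sec:discussion}

The Gaussian reference measure enters the construction through \eqref{eq:key}. The first variation of $\sH(\cdot\|\gamma)$ along a linear field depends only on the second moment matrix. This is why the cross-moment matrix can be solved for, and why the moment recursion closes up to a summable error. For a general rotationally invariant potential, linear perturbations still give an equation for $C^2-S^2$, but it involves more than the second moments of the iterate. Our argument therefore does not replace the general theory of \cite{ZGGMS}.

The proof also yields the first-order error bounds \eqref{eq:moments} and \eqref{eq:fourier}. These differ in kind from the $O(\sqrt\tau)$ Cauchy estimate in $\IGW$ that serves as an intermediate step in \cite{KGKZ}, which we neither use nor reprove. It would be interesting to determine the sharp rate at which the scheme converges in $\W_2$.

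\begin{thebibliography}{ZGGMS24}

\bibitem[AGS05]{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Birkh\"auser, 2005.

\bibitem[BEHMS23]{BEHMS}
M.~Burger, M.~Erbar, F.~Hoffmann, D.~Matthes, and A.~Schlichting.
Covariance-modulated optimal transport and gradient flows.
arXiv:2302.07773, 2023.

\bibitem[CV19]{CV}
J.~A.~Carrillo and U.~Vaes.
Wasserstein stability estimates for covariance-preconditioned Fokker--Planck equations.
arXiv:1910.07555, 2019.

\bibitem[GHLS20]{GHLS}
A.~Garbuno-Inigo, F.~Hoffmann, W.~Li, and A.~M.~Stuart.
Interacting Langevin diffusions: gradient structure and ensemble Kalman sampler.
\emph{SIAM J. Appl. Dyn. Syst.}, 19:412--441, 2020.

\bibitem[Gro75]{Gross}
L.~Gross.
Logarithmic Sobolev inequalities.
\emph{Amer. J. Math.}, 97:1061--1083, 1975.

\bibitem[JKO98]{JKO}
R.~Jordan, D.~Kinderlehrer, and F.~Otto.
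The variational formulation of the Fokker--Planck equation.
\emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem[KGKZ26]{KGKZ}
V.~Karumanchi, Z.~Goldfeld, K.~Kato, and Z.~Zhang.
Probabilistic representation and convergence of Gromov--Wasserstein gradient flows.
arXiv:2608.19198, 2026.

\bibitem[MMS09]{MMS}
D.~Matthes, R.~J.~McCann, and G.~Savar\'e.
A family of nonlinear fourth order equations of gradient flow type.
\emph{Comm. Partial Differential Equations}, 34:1352--1397, 2009.

\bibitem[M\'em11]{Memoli}
F.~M\'emoli.
Gromov--Wasserstein distances and the metric approach to object matching.
\emph{Found. Comput. Math.}, 11:417--487, 2011.

\bibitem[Ott01]{Otto}
F.~Otto.
The geometry of dissipative evolution equations: the porous medium equation.
\emph{Comm. Partial Differential Equations}, 26:101--174, 2001.

\bibitem[PW16]{PW}
Y.~Polyanskiy and Y.~Wu.
Wasserstein continuity of entropy and outer bounds for interference channels.
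\emph{IEEE Trans. Inform. Theory}, 62:3992--4002, 2016.

\bibitem[RW24]{RW}
C.~Rankin and T.-K.~L.~Wong.
JKO schemes with general transport costs.
arXiv:2402.17681, 2024.

\bibitem[TT90]{TT}
D.~Talay and L.~Tubaro.
Expansion of the global error for numerical schemes solving stochastic differential equations.
\emph{Stochastic Anal. Appl.}, 8:483--509, 1990.

\bibitem[Vay20]{Vayer}
T.~Vayer.
\emph{A Contribution to Optimal Transport on Incomparable Spaces}.
PhD thesis, Universit\'e Bretagne Sud, 2020.

\bibitem[Vil09]{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem[ZGGMS24]{ZGGMS}
Z.~Zhang, Z.~Goldfeld, K.~Greenewald, Y.~Mroueh, and B.~K.~Sriperumbudur.
Gradient flows and Riemannian structure in the Gromov--Wasserstein geometry.
arXiv:2407.11800, 2024.

\end{thebibliography}

\end{document}
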